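\documentclass[a4paper,10pt]{amsart}

\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\dD}{\mathbb{D}}
\newcommand{\PF}{P_{\mathbb{F}}}
\newcommand{\PFh}{P_{\widehat{\mathbb{F}}}}
\newcommand{\Om}{\Omega}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[A short proof of the Clark-Ocone formula in UMD spaces]
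{A short proof of the Clark-Ocone formula\\ in UMD Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $E$ be a UMD Banach space and let $1\le p<\infty$. We give a short
proof of the formula
$$ F=\E(F)+\int_0^T \PF(DF)\,dW,\qquad F\in\dD^{1,p}(\Om;E),$$
of Maas and van Neerven, including the continuity of the adapted
projection $\PF$ and the extension of the formula to all
$F\in L^p(\Om;E)$. The point is that every smooth integrand is a
component of a Malliavin derivative with respect to a doubled Brownian
motion. The continuity of $\PF$ is therefore a consequence of the
formula for smooth $F$. No duality theory, Skorokhod integral or
$\g$-boundedness is needed.
\end{abstract}

\keywords{Clark-Ocone formula, UMD spaces, Malliavin derivative,
adapted projection, $\g$-radonifying operators}
\subjclass[2020]{Primary: 60H07; Secondary: 46B09, 60H05}
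\maketitle

\section{Introduction}

The formula of Clark \cite{Clark} and Ocone \cite{Ocone} identifies the
integrand in the martingale representation of a differentiable
functional $F$ of a Brownian motion $W$:
$$ F=\E(F)+\int_0^T\E(D_tF|\F_t)\,dW_t.$$
Karatzas, Ocone, and Li \cite{KOL} showed that $F\in\dD^{1,1}(\Om)$ is
enough for this. Maas and van Neerven \cite{MN} proved the formula for
functionals with values in a UMD Banach space $E$. In their setting an
integrand is a random $\g$-radonifying operator, which need not be a
function of time. The conditioning on $\F_t$ has to be carried out by a
projection $\PF$, whose boundedness is a substantial part of the result.

The purpose of this note is to give a simpler proof. Theorems
\ref{thm:first}, \ref{thm:second}, and \ref{thm:L1} below contain
\cite[Theorems 6.7, 6.6, and 7.1]{MN}, respectively. For $p=1$ we
construct $\PF$ itself, whereas \cite{MN} defines only the composition
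$\PF\circ D$. The uniqueness assertion for $p=1$ requires a correction,
which is explained in Remark \ref{rem:unique}.

The proof in \cite{MN} has three parts. A divergence operator is built
by trace duality and shown to extend the stochastic integral. Next, $\PF$
is bounded by combining Bourgain's vector-valued Stein inequality, a
lifting result for $\g$-bounded families, the Kalton-Weis multiplier
theorem, and a Fubini theorem for $\g$-norms. Finally, the $E$-valued
martingale representation theorem supplies an integrand, which is
identified by testing against $E^*$-valued processes. See also the survey
\cite[Section 6]{NVWsurvey}, and \cite[Section 6]{DMN} for the same
duality argument with Poisson noise.

We use none of these tools, and argue in the opposite order. For smooth
$F$ the formula is a scalar identity tensored with vectors from $E$. The
two-sided estimate by which the $E$-valued integral is defined turns it
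into the bound $\|\PF DF\|_p\lesssim\|F\|_p$. This seems to control $\PF$
on derivatives only. However, if $W'$ is an independent copy of $W$, then
an \emph{arbitrary} smooth integrand $X$ is the derivative of
$G=\int_0^TX\,dW'$ in the direction of $W'$, and $\|G\|_p\eqsim\|X\|_p$.
So the same bound, for the Brownian motion $(W,W')$, gives
$\|\PF X\|_p\lesssim\|X\|_p$, and the theorem follows by density. For
$p=1$ one only has to add Doob's inequality.

The doubling step, Lemma \ref{lem:double}, is the only ingredient for
which we know no earlier source. It is a continuous-time relative of
Bourgain's proof of the Stein inequality \cite{Bou} (see
\cite[Theorem 4.2.23]{HNVW}), where auxiliary random signs are inserted
into the filtration. The use of exponentials in Lemma \ref{lem:scalar} is
classical, cf.\ \cite[Section V.3]{RY}. Passing from scalar to $E$-valued
representations by tensoring and density is an idea taken from
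\cite{NVW}; it is also used in \cite{DMN}. For recent work on the Stein
inequality itself we refer to \cite{Nee1,Nee2}. The second of these papers
shows that it is strictly weaker than the UMD property, so the bound for
$\PF$ obtained by the method of \cite{MN} remains of independent interest.

Sections \ref{sec:prelim} and \ref{sec:integral} recall known material.
The proof proper is in Sections \ref{sec:D}, \ref{sec:CO},
and~\ref{sec:L1}.

\section{Preliminaries}\label{sec:prelim}

Let $E$ be a real Banach space, $\cH$ a separable real Hilbert space, and
$H:=L^2(0,T;\cH)$. Let $W$ be an $\cH$-cylindrical Brownian motion on a
complete probability space $(\Om,\F,\P)$, and let
$\FF=(\F_t)_{t\in[0,T]}$ be its augmented filtration. For $h\in H$ we put
$W_t(h):=\int_0^th\,dW$ and $W(h):=W_T(h)$. Since the formula concerns
$\F_T$-measurable random variables, we assume that $\F=\F_T$. (For a
larger $\F$, the projection constructed below is to be composed with
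$\E(\cdot|\F_T)$.) We also fix a copy $W'$ of $W$, defined on a second
space $(\Om',\F',\P')$.

All Bochner $L^p$-norms are written $\|\cdot\|_p$. The spaces $L^0$ of
strongly measurable random variables carry the complete metric
$\E(\|\xi-\eta\|\wedge1)$ of convergence in probability. Constants implied
by $\lesssim$ and $\eqsim$ depend at most on $p$ and $E$.

For $h\in H$ and $x\in E$, let $h\ot x$ be the operator
$g\mapsto[g,h]_H\,x$, and put $W'(h\ot x):=W'(h)x$. We extend this
notation linearly to $H\ot E$. The space $\g:=\g(H,E)$ of
\emph{$\g$-radonifying operators} is the completion of $H\ot E$ under
$$\|S\|_\g:=\big(\E'\|W'(S)\|^2\big)^{1/2}.$$
It embeds contractively in $\mathscr L(H,E)$. We need two standard facts
about it; see \cite[Section 2.2]{NVW}. The first is the ideal property: if
$J:H\to K$ is a contraction into a separable Hilbert space $K$, then
\begin{equation}\label{eq:ideal}
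\|S\circ J\|_{\g(H,E)}\le\|S\|_{\g(K,E)},\qquad S\in\g(K,E).
\end{equation}
The second is the Kahane-Khintchine inequality, by which all moments of a
Gaussian sum are equivalent. Applied for each $\omega\in\Om$, it shows that
for $1\le p<\infty$ and finite sums $X=\sum_k\ph_kh_k\ot x_k$ with
$\ph_k\in L^p(\Om)$, the random variable $W'(X)=\sum_k\ph_kW'(h_k)x_k$
satisfies
\begin{equation}\label{eq:KK}
\|W'(X)\|_{L^p(\Om\times\Om';E)}\eqsim\|X\|_{L^p(\Om;\g)}.
\end{equation}

Finally, $E$ is a \emph{UMD space} if for each $1<p<\infty$ the estimate
$\|\sum_j\e_jd_j\|_p\lesssim\|\sum_jd_j\|_p$ holds for all finite
$E$-valued $L^p$-martingale difference sequences $(d_j)$ and all signs
$\e_j=\pm1$. Applying it to $(\e_jd_j)$ gives the reverse estimate.

\section{The Malliavin derivative}\label{sec:D}

In this section we prove two identities which hold in every Banach space.

Let $\cS$ consist of the random variables $\ph=f(W(h_1),\dots,W(h_n))$,
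where $h_j\in H$ and $f\in C^\infty(\R^n)$ has polynomial growth together
with all its derivatives. The \emph{Malliavin derivative}
$D:\cS\ot E\to\cS\ot H\ot E$ is given by
$$ D\ph:=\sum_{j=1}^n\partial_jf(W(h_1),\dots,W(h_n))\,h_j,\qquad
D(\ph\ot x):=D\ph\ot x.$$
Let $1\le p<\infty$. Since $\cS$ is dense in $L^p(\Om)$, the spaces
$\cS\ot E$ and $\cS\ot H\ot E$ are dense in $L^p(\Om;E)$ and
$L^p(\Om;\g)$. By definition, $F\in\dD^{1,p}(\Om;E)$ with derivative $DF$
if there are $F_n\in\cS\ot E$ such that
\begin{equation}\label{eq:core}
F_n\to F\ \text{ in }L^p(\Om;E),\qquad DF_n\to DF\ \text{ in }L^p(\Om;\g).
\end{equation}
That $DF$ is well defined follows from the scalar case
\cite[Section 1.2]{Nu} by applying functionals. A cut-off shows that the
functions $f\in C_{\rm b}^\infty(\R^n)$ used in \cite{MN} lead to the same
space.

Let $\Pi$ be the conditional expectation on $L^1((0,T)\times\Om;\cH)$ with
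respect to the progressive $\sigma$-algebra, so that
$(\Pi u)(t)=\E(u(t)|\F_t)$ for almost all $t$. It is contractive in $L^1$
and in $L^2$. For the time being we define $\PF$ only on the algebraic
tensor product $\cS\ot H\ot E$, by
$$\PF(\ph h\ot x):=\Pi(\ph h)\ot x.$$
Here $\Pi(\ph h)(t)=\E(\ph|\F_t)h(t)$, and this process belongs to
$L^p(\Om;H)$ for all $p<\infty$ by Doob's inequality.

The first identity is the scalar formula for smooth random variables.

\begin{lem}\label{lem:scalar}
For all $\ph\in\cS$ we have $\ph=\E(\ph)+\int_0^T\Pi D\ph\,dW$.
\end{lem}

\begin{proof}
We allow $f$ to be complex-valued. If $\ph=e^{iW(h)}$, then
$$M_t:=\E(\ph|\F_t)=
\exp\Big(iW_t(h)-\frac12\int_t^T\|h(s)\|_\cH^2\,ds\Big),$$
and It\^o's formula gives $dM=iMh\,dW$. Since $D\ph=i\ph h$, we have
$\Pi D\ph=iMh$. This proves the lemma when $f$ is a trigonometric
polynomial.

By the It\^o isometry and dominated convergence, the identity is preserved
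when $f_k\to f$ and $\nabla f_k\to\nabla f$ pointwise under a common
polynomial bound. It therefore passes to smooth periodic $f$ by Fourier
expansion, then to $f\in C_{\rm c}^\infty(\R^n)$ by periodizing with
periods tending to infinity, and then to general $f$ by a cut-off.
\end{proof}

For the second identity we consider the $(\cH\oplus\cH)$-cylindrical
Brownian motion $\wh W=(W,W')$ on the completion of $\Om\times\Om'$. Thus
$\wh H=H\oplus H$ and $\wh W(g,h)=W(g)+W'(h)$. Its filtration, smooth
random variables, and so on, are marked with a hat. Let $J:H\to\wh H$ be
the isometry $Jh:=(0,h)$.

\begin{lem}[Doubling]\label{lem:double}
If $X\in\cS\ot H\ot E$, then $G:=W'(X)$ belongs to $\wh\cS\ot E$ and
$\PF X=(\PFh\wh DG)\circ J$. In particular,
$$\|\PF X\|_{\g(H,E)}\le\|\PFh\wh DG\|_{\g(\wh H,E)}
\quad\text{almost surely.}$$
\end{lem}

\begin{proof}
The identity is linear in $X$, so let $X=\ph h\ot x$. Then
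$G=\ph W'(h)\ot x$ and
$$\wh DG=\big(W'(h)D\ph,\ \ph h\big)\ot x.$$
By independence, $\E(\ph|\wh\F_t)=\E(\ph|\F_t)$. Hence $\wh\Pi$, which acts
componentwise, sends the second component $\ph h$ to $\Pi(\ph h)$.
Composition with $J$ selects this component. The inequality follows from
\eqref{eq:ideal}.
\end{proof}

\section{The stochastic integral}\label{sec:integral}

We now recall the integral which appears in the formula. An
\emph{elementary adapted process} is a linear combination of $\g$-valued
random variables of the form
$$Y=\one_A\,(\one_{(r,s]}e)\ot x,\qquad
0\le r<s\le T,\ A\in\F_r,\ e\in\cH,\ x\in E.$$
One puts $I_t(Y):=\one_AW_t(\one_{(r,s]}e)x$, extends this linearly, and
writes $I(Y)=\int_0^TY\,dW:=I_T(Y)$. For $p=0$ and $1<p<\infty$, let
$L^p_\FF(\Om;\g)$ be the closure of these processes in $L^p(\Om;\g)$.

The integral is defined on these spaces by the following result of van
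Neerven, Veraar, and Weis \cite[Sections 3 and 5]{NVW}, which is also the
starting point of \cite{MN}. It rests on the decoupling method of Garling
\cite{Gar} and McConnell \cite{McC}. To keep the note self-contained we
include the known proof; cf.\ \cite[Section 5]{NVWsurvey}.

\begin{prop}\label{prop:ito}
Let $E$ be a UMD space.
\begin{enumerate}[\rm(i)]
\item For $1<p<\infty$, the map $I$ extends to $L^p_\FF(\Om;\g)$, with
$\|I(Y)\|_p\eqsim\|Y\|_p$.
\item The map $Y\mapsto(I_t(Y))_{t\in[0,T]}$ extends to a linear
homeomorphism from $L^0_\FF(\Om;\g)$ onto a subspace of
$L^0(\Om;C([0,T];E))$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Y$ be elementary adapted, and let $0=t_0<\dots<t_N=T$ include the
endpoints of all its intervals.

(i): Put $d_n:=I_{t_n}(Y)-I_{t_{n-1}}(Y)$. Define $d_n'$ in the same way,
with the same sets $A$ but with the increments of $W'$. The processes
$W+W'$ and $W-W'$ are independent. Revealing on each $(t_{n-1},t_n]$ first
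the increments of $W+W'$ and then those of $W-W'$ makes
$$\tfrac12(d_1+d_1'),\ \tfrac12(d_1-d_1'),\ \dots,\
\tfrac12(d_N+d_N'),\ \tfrac12(d_N-d_N')$$
a martingale difference sequence. Its sum is $I(Y)$ and its alternating
sum is $W'(Y)$. Now apply the UMD property and \eqref{eq:KK}.

(ii): The processes $a_t:=\|I_t(Y)\|$ and $b_t:=\|Y\circ\one_{(0,t]}\|_\g$
are continuous, adapted, and start at $0$, and $\sup_tb_t=\|Y\|_\g$ by
\eqref{eq:ideal}. If a stopping time $\tau\le T$ has finitely many values,
then $Y\circ\one_{(0,\tau]}$ is elementary adapted and (i) gives
$\E a_\tau^2\eqsim\E b_\tau^2$. By dominated convergence this holds for all
stopping times $\tau\le T$. Stopping as soon as $a$ reaches $\e>0$ or $b$
reaches $\delta>0$, we obtain from Chebyshev's inequality
$$\P\big(\sup\nolimits_ta_t\ge\e\big)\le
C_E\,\delta^2/\e^2+\P\big(\sup\nolimits_tb_t\ge\delta\big),$$
and likewise with $a$ and $b$ interchanged. Thus the map and its inverse
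are uniformly continuous in the $L^0$-metrics, and they extend to the
closures.
\end{proof}

If $u\in L^p(\Om;H)$ is progressive and $1<p<\infty$, then
$u\ot x\in L^p_\FF(\Om;\g)$ and $I_t(u\ot x)=(\int_0^tu\,dW)x$. This follows
from the usual scalar approximation: on each interval of a fine uniform
partition, replace $u$ by its mean over the preceding interval, and
approximate these means by simple random variables. Consequently $\PF$ maps
$\cS\ot H\ot E$ into $L^p_\FF(\Om;\g)$. Conditioning Lemma
\ref{lem:scalar} on $\F_t$ and tensoring with vectors from $E$ gives
\begin{equation}\label{eq:smooth}
\E(F|\F_t)=\E(F)+I_t(\PF DF),\qquad F\in\cS\ot E,\ t\in[0,T].
\end{equation}

\section{The Clark-Ocone formula}\label{sec:CO}

We begin with the version in which $F$ is not assumed to be
differentiable.

\begin{thm}[Representation in $L^p$]\label{thm:first}
Let $E$ be a UMD space and let $1<p<\infty$. Then $\PF\circ D$ extends
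uniquely from $\cS\ot E$ to a bounded operator
$R:L^p(\Om;E)\to L^p_\FF(\Om;\g)$. Every $F\in L^p(\Om;E)$ satisfies
$$F=\E(F)+I(RF),$$
and no other element of $L^p_\FF(\Om;\g)$ represents $F$ in this way.
\end{thm}

\begin{proof}
For $F\in\cS\ot E$, Proposition \ref{prop:ito}(i) and \eqref{eq:smooth}
with $t=T$ give
$$\|\PF DF\|_p\eqsim\|I(\PF DF)\|_p=\|F-\E(F)\|_p\le2\|F\|_p.$$
The operator and the identity extend by density. The integrand is unique
because $I$ is injective on $L^p_\FF(\Om;\g)$.
\end{proof}

So far $\PF$ has been applied only to algebraic tensors. Its boundedness
comes from Theorem \ref{thm:first} for the doubled Brownian motion.

\begin{thm}[Representation in $\dD^{1,p}$]\label{thm:second}
Let $E$ be a UMD space and let $1<p<\infty$. Then $\PF$ extends uniquely to
a bounded projection of $L^p(\Om;\g)$ onto $L^p_\FF(\Om;\g)$, which is
characterized by
\begin{equation}\label{eq:char}
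(\PF X)^*x^*=\Pi(X^*x^*),\qquad x^*\in E^*.
\end{equation}
For all $F\in\dD^{1,p}(\Om;E)$ we have $\PF(DF)=RF$, and hence
$$F=\E(F)+I(\PF(DF)).$$
\end{thm}

\begin{proof}
Let $X\in\cS\ot H\ot E$ and $G=W'(X)$. By Lemma \ref{lem:double}, Theorem
\ref{thm:first} applied to $\wh W$, and \eqref{eq:KK},
$$\|\PF X\|_p\le\|\PFh\wh DG\|_p\lesssim\|G\|_p\eqsim\|X\|_p.$$
So $\PF$ extends to a bounded operator from $L^p(\Om;\g)$ into
$L^p_\FF(\Om;\g)$.

The identity \eqref{eq:char} holds on $\cS\ot H\ot E$ by definition. It
holds in general because both sides depend continuously on $X$, for
convergence in measure on $(0,T)\times\Om$. It determines $\PF X$, since the
ranges of a strongly measurable $\g$-valued random variable lie almost
surely in a fixed separable subspace of $E$, whose points are separated by
countably many functionals. In particular $\PF$ fixes every elementary
adapted process, so it is a projection onto $L^p_\FF(\Om;\g)$.

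Finally, with $F_n$ as in \eqref{eq:core},
$\PF(DF)=\lim_n\PF DF_n=\lim_nRF_n=RF$.
\end{proof}

\begin{rem}
This is the projection of \cite[Lemma 6.5]{MN}. Indeed, both operators are
bounded, and their definitions agree on the tensors $\ph h\ot x$ in which
$h$ is a step function.
\end{rem}

\section{\texorpdfstring{The case $p=1$}{The case p=1}}\label{sec:L1}

The same two steps work at the endpoint, with convergence in probability
for the adapted integrands.

\begin{thm}[Representation in $L^1$ and $\dD^{1,1}$]\label{thm:L1}
Let $E$ be a UMD space.
\begin{enumerate}[\rm(i)]
\item The operator $\PF\circ D$ extends uniquely from $\cS\ot E$ to a
continuous linear map $R:L^1(\Om;E)\to L^0_\FF(\Om;\g)$. For each
$F\in L^1(\Om;E)$, $RF$ is the unique $Y\in L^0_\FF(\Om;\g)$ such that
$(I_t(Y))_{t\in[0,T]}$ is a martingale and
$$F=\E(F)+I(Y).$$
\item The operator $\PF$ extends uniquely to a continuous linear map from
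$L^1(\Om;\g)$ to $L^0_\FF(\Om;\g)$, characterized by \eqref{eq:char}. For
all $F\in\dD^{1,1}(\Om;E)$ we have $\PF(DF)=RF$, and hence
$F=\E(F)+I(\PF(DF))$.
\end{enumerate}
\end{thm}

\begin{proof}
(i): For $F\in\cS\ot E$ and $\lambda>0$, \eqref{eq:smooth} and Doob's
inequality give
$$\P\Big(\sup_{t\in[0,T]}\|I_t(\PF DF)\|>\lambda\Big)
\le\frac{2}{\lambda}\|F\|_1.$$
By Proposition \ref{prop:ito}(ii), the linear map $\PF\circ D$ is therefore
continuous from the $L^1$-norm into the complete space $L^0_\FF(\Om;\g)$,
and it extends by density. In the limit, \eqref{eq:smooth} becomes
$$I_t(RF)=\E(F|\F_t)-\E(F),\qquad F\in L^1(\Om;E),\ t\in[0,T].$$
So $RF$ has the two stated properties. Any $Y$ with these properties has
the same integral process, and then $Y=RF$ by Proposition
\ref{prop:ito}(ii).

(ii): Let $X_n\in\cS\ot H\ot E$ tend to $0$ in $L^1(\Om;\g)$. Then
$G_n:=W'(X_n)\to0$ in $L^1(\Om\times\Om';E)$ by \eqref{eq:KK}. By (i)
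applied to $\wh W$ we have $\PFh\wh DG_n\to0$ in probability, and Lemma
\ref{lem:double} gives $\PF X_n\to0$ in probability. Thus $\PF$ extends
continuously. The identities \eqref{eq:char} and $\PF(DF)=RF$ follow by
taking limits as in the proof of Theorem \ref{thm:second}.
\end{proof}

A dyadic analogue of the continuity in (ii), in the form of a weak type
$(1,1)$ estimate, is derived by a Calder\'on-Zygmund decomposition in the
proof of \cite[Theorem 3.2]{Nee1}.

\begin{rem}\label{rem:unique}
In \cite[Theorem 7.1]{MN} uniqueness is asserted among all
$Y\in L^0_\FF(\Om;\g)$ with $F=\E(F)+I(Y)$. Read literally this fails even
for $E=\cH=\R$, because such an integrand is determined by its integral
process but not by the terminal value; this is well known, cf.\
\cite{Clark,Dud}. For example, $N_t:=\int_0^t(T-s)^{-1/2}\,dW_s$, $t<T$, is
a time change of a Brownian motion run for infinite time, so its first zero
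$\tau$ after $T/2$ satisfies $\tau<T$ almost surely. Then
$Y(s):=\one_{(0,\tau]}(s)(T-s)^{-1/2}$ is a nonzero element of
$L^0_\FF(\Om;\g)$ with $I(Y)=N_\tau=0$. The martingale condition in Theorem
\ref{thm:L1}(i) is the one used by Clark \cite{Clark} in the scalar case.
\end{rem}

\end{document}
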